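# On the Completeness of Quantitative λ-Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the soundness and completeness theorem for quantitative λ-theories of Dal Lago, Honsell, Lenisa and Pistone. We equip the ordinary open term model with a single metric, for which every variable absent from the hypotheses behaves as an indeterminate. The higher-order conditions on the metric then follow from one inequality. The proof uses only a restricted substitution rule, and so applies to more theories than the original statement. We conclude by showing that some restriction is needed for consistency, and that forbidding all capture of local variables destroys completeness.

## 1 Introduction

When one program only approximates another, we want to prove a bound on their distance. The quantitative algebras of Mardare, Panangaden and Plotkin [6] support such proofs: an equation $t\simeq_\epsilon s$ bounds the distance between $t$ and $s$ by $\epsilon$, and a complete calculus derives such bounds from one another.

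Higher-order programs bring a new difficulty. A bound on the distance between two function bodies should also bound the distance between the functions, and the pointwise metric does not in general make application non-expansive. Dal Lago, Honsell, Lenisa and Pistone [4] therefore compare functions by a different distance, $\Xi$, and attach to each equation a finite set of *locally quantified* variables. Their central theorem, in [4, Section 5], states that the resulting *quantitative λ-theories* are sound and complete for *quantitative λ-algebras*.

Their proof builds a term model for each finite set $X$ of local variables. To handle abstraction, it relates the distances at $X$ and at $X\cup\{x\}$ through three formulas, which rest on four auxiliary lemmas. It then redescribes the distance as a supremum of metrics and takes a quotient.

Our idea is to ask that a bound be provable for *all* finite sets of variables absent from the hypotheses. Adding one more such variable $x$ then changes nothing, and the ξ-rule becomes the inequality
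$$d(\lambda x.t,\lambda x.s)\le d(t,s).$$
This is all that is needed to make the classical open term model a quantitative λ-algebra. The distance $\Xi$ never has to be computed.

The paper contributes the following.

(i) We state the theorem for every consequence relation closed under a subset of the rule instances of [4]. Two definitions of [4] trivialize the theory if read literally, and we say how we treat them. This is in Sections 2 and 3.

(ii) We prove the theorem, with or without η, for arbitrary types, signatures and axioms. The whole proof is Section 4.

(iii) We check that the rules hold in every quantitative λ-algebra, and we delimit the possible substitution rules. This is in Section 5, on which the proof does not depend.

## 2 Preliminaries on Metric Spaces

As in [4], metrics take values in $[0,\infty]$, and distinct points may be at distance $0$. Finite products carry the maximum metric. A map $h$ is *non-expansive* if $d(h(a),h(b))\le d(a,b)$ for all $a,b$.

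For non-expansive maps $h,k$ with the same domain and codomain, $\Xi(h,k)$ is the least $\delta\in[0,\infty]$ such that
$$d(h(a),k(b))\le\max\{\delta,d(a,b)\}\qquad\text{for all }a,b. \tag{1}$$
It exists because the set of such $\delta$ is closed under infima. Clearly $\Xi(h\circ g,k\circ g)\le\Xi(h,k)$ for non-expansive $g$.

## 3 Quantitative λ-Theories and Algebras

In this section we recall the notions occurring in the theorem.

**Notation.** Fix a set $T$ of types with a binary operation $\to$; the untyped calculus is the case where $T$ is a singleton. Fix also a $T$-sorted signature $\Sigma$ containing application symbols $\cdot:(i\to j),i\Rightarrow j$. Terms are built from $\Sigma$, λ-abstraction and countably infinitely many variables of each type. They are taken up to renaming of bound variables. We write $t^f$ for the result of applying a substitution $f$ to $t$, avoiding capture by λ.

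An *equation* $t\simeq^X_\epsilon s$ consists of two terms of the same type, a rational $\epsilon\ge0$ and a finite set $X$ of *local variables*. Substitutions act on the two terms and leave $X$ and $\epsilon$ unchanged.

**Definition 1 (Quantitative λ-Theory).** A *consequence relation* is a relation $\vdash$ between sets of equations and equations which satisfies the following rules.

- **(Assumpt)** $\Gamma\vdash\phi$ if $\phi\in\Gamma$.
- **(Cut)** If $\Gamma\vdash\chi$ for all $\chi\in\Delta$, and $\Delta\vdash\phi$, then $\Gamma\vdash\phi$.
- **(Refl)** $\vdash t\simeq^X_0t$.
- **(Symm)** $t\simeq^X_\epsilon s\vdash s\simeq^X_\epsilon t$.
- **(Triang)** $t\simeq^X_\epsilon s,\ s\simeq^X_\delta u\vdash t\simeq^X_{\epsilon+\delta}u$.
- **(Max)** $t\simeq^X_\epsilon s\vdash t\simeq^X_{\epsilon+\delta}s$.
- **(Arch)** $\{t\simeq^X_\delta s\mid\delta>\epsilon\}\vdash t\simeq^X_\epsilon s$.
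- **(NExp)** $t_1\simeq^X_\epsilon s_1,\dots,t_n\simeq^X_\epsilon s_n\vdash\sigma(\vec t)\simeq^X_\epsilon\sigma(\vec s)$, for $\sigma\in\Sigma$.
- **(Abstraction)** $t\simeq^X_\epsilon s\vdash t\simeq^Y_\epsilon s$, if $X\subseteq Y$ and no variable of $Y$ is free in $t$ or $s$.
- **(Concretion)** $t\simeq^X_\epsilon s\vdash t\simeq^Y_\epsilon s$, if $Y\subseteq X$.
- **(ξ)** $t\simeq^X_\epsilon s\vdash\lambda x.t\simeq^X_\epsilon\lambda x.s$, if $x\in X$.
- **(β)** $\vdash(\lambda x.t)u\simeq^X_0t[u/x]$.
- **(Subst)** Let $\Gamma\vdash\phi$ with $\Gamma$ finite. Suppose that all these equations have the same set $X$ of local variables, that no variable of $X$ is free in their terms, and that $f$ is the identity on $X$. Then $\Gamma^f\vdash\phi^f$.

The relation is *extensional* if it also satisfies

- **(η)** $\vdash t\simeq^X_0\lambda x.tx$, if $x$ is not free in $t$.

A *quantitative (extensional) λ-theory* is the set of inferences $\Gamma\vdash\phi$, with $\Gamma$ finite, of an (extensional) consequence relation.

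Notice that in (Subst) the terms $f(y)$ may contain variables of $X$.

**Definition 2 (Quantitative λ-Algebra).** Let $\mathcal A$ consist of metric spaces $A_i$ ($i\in T$), non-expansive operations $\sigma_A$ ($\sigma\in\Sigma$), and a type-preserving map $\Lambda$ from closed terms with constants in $A$ to $A$. Terms with constants are interpreted under a valuation $\rho$ by
$$[\![x]\!]\rho=\rho(x),\qquad[\![a]\!]\rho=a,\qquad[\![\sigma(\vec t)]\!]\rho=\sigma_A([\![\vec t]\!]\rho),\qquad[\![\lambda x.t]\!]\rho=\Lambda(\lambda\vec y\lambda x.t)\cdot\rho(\vec y),$$
where in the last clause $\vec y$ lists the free variables of $\lambda x.t$.

A term $t$ of type $j$, with free variables among a list $\vec y$ of types $w$, defines a map $[\![t]\!]_{\vec y}:A_w\to A_j$. Such maps are called *representable*, and they form the set $\mathrm{Met}^{\mathcal A}(A_w;A_j)$.

We call $\mathcal A$ a *quantitative λ-algebra* if representable maps are non-expansive and closed under composition, and the formulas
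$$\mathbf{Lam}([\![t]\!]_{\vec y,x})=[\![\lambda x.t]\!]_{\vec y},\qquad\mathbf{Ev}(k)(\vec a,b)=k(\vec a)\cdot b$$
define maps between $\mathrm{Met}^{\mathcal A}(A_{w*i};A_j)$ and $\mathrm{Met}^{\mathcal A}(A_w;A_{i\to j})$ which

- are natural in $w$,
- are non-expansive for $\Xi$, and
- satisfy $\mathbf{Ev}\circ\mathbf{Lam}=\mathrm{id}$.

The algebra is *extensional* if also $\mathbf{Lam}\circ\mathbf{Ev}=\mathrm{id}$.

In [4] a representable map $h$ is presented by a closed term $t_h$, from which its currying is computed. We have made explicit that $t_h$ is the closure $\lambda\vec y\lambda x.t$ of a term defining $h$.

**Definition 3 (Satisfaction).** A valuation $\rho$ *satisfies* $t\simeq^X_\epsilon s$, where $X=\{\vec x\}$, if
$$d\big([\![t]\!]\rho[\vec a/\vec x],\ [\![s]\!]\rho[\vec b/\vec x]\big)\le\max\{\epsilon,d(\vec a,\vec b)\}\qquad\text{for all }\vec a,\vec b.$$
We write $\Gamma\vDash_{\mathcal A}\phi$ if every valuation that satisfies all of $\Gamma$ satisfies $\phi$. We write $\mathcal A\vDash\mathcal U$ if this holds for every inference of $\mathcal U$.

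**Remark 4.** Our presentation differs from the text of [4] in two substantial places.

(a) The rule (Subst) of [4] has more instances than ours; in particular, it lets variables of $X$ occur free in the inference. Up to renaming of bound variables, every instance of our rules is an instance of theirs. Hence *every theory in the sense of [4] is a theory in our sense*. The restriction has a purpose: the unrestricted rule derives every equation (Example 13).

(b) We quantify over $\vec a,\vec b$ separately in each equation, as [4] prescribes when introducing the ξ-rule. In the displayed condition (sat\*) of [4], the quantifier instead governs the whole inference. Under that reading, the instance $x\simeq^{\{x\}}_0y\vdash\lambda x.x\simeq^{\{x\}}_0\lambda x.y$ of (ξ), tested at $a=b=\rho(y)$, forces all distances in a model to be $0$.

## 4 Soundness and Completeness

In this section we prove the theorem of [4].

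**Theorem 5 (Soundness and Completeness).** *Let $\mathcal U$ be a quantitative λ-theory (resp. extensional λ-theory), and let $\Gamma$ be finite. Then $\Gamma\vdash\phi$ belongs to $\mathcal U$ if and only if $\Gamma\vDash_{\mathcal A}\phi$ for every quantitative λ-algebra (resp. extensional λ-algebra) $\mathcal A$ with $\mathcal A\vDash\mathcal U$.*

The "only if" direction holds by the definition of $\mathcal A\vDash\mathcal U$. (The validity of the rules in all algebras is a separate fact, proved in Proposition 11.) For the converse, we fix $\Gamma$ and a consequence relation $\vdash$ defining $\mathcal U$, and we build one model that works for every $\phi$. Below, *conversion* means β-conversion, or βη-conversion in the extensional case.

**Removing Local Variables.** The *closure* of an equation $\chi=(t\simeq^X_\epsilon s)$, with $X=\{\vec x\}$, is
$$\overline\chi=(\lambda\vec x.t\simeq^\emptyset_\epsilon\lambda\vec x.s).$$
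If $\chi$ has no local variables, $\chi\langle Z\rangle$ denotes the same equation with $Z$ as its set of local variables.

**Lemma 6.**

*(i) If $t$ and $s$ are convertible, then $\vdash t\simeq^X_0s$ for all $X$.*

*(ii) $\chi\vdash\overline\chi$ and $\overline\chi\vdash\chi$.*

*Proof.* (i) The relation "$\vdash t\simeq^X_0s$ for all $X$" is an equivalence, and it contains the conversion axioms. It is compatible with $\Sigma$ by (NExp). It is compatible with $\lambda x$ by (ξ) at $X\cup\{x\}$, followed by (Concretion).

(ii) To derive $\overline\chi$, apply (ξ) to each variable of $X$, and then (Concretion). Conversely, (Abstraction) takes $\overline\chi$ to $\lambda\vec x.t\simeq^X_\epsilon\lambda\vec x.s$. Then (Refl), (Max) and (NExp) give $(\lambda\vec x.t)\vec x\simeq^X_\epsilon(\lambda\vec x.s)\vec x$, and $\chi$ follows by (i), (Symm) and (Triang). ∎

**The Term Model.** Call a variable *generic* if it is not free in any term of $\Gamma$. There are infinitely many generic variables of each type. Let $Z$ range over the finite sets of generic variables, and put
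$$d(t,s)=\inf\{\epsilon\in\mathbb Q_{\ge0}\mid\Gamma\vdash t\simeq^Z_\epsilon s\text{ for all }Z\}.$$

**Lemma 7.**

*(i) For rational $\epsilon\ge 0$, we have $d(t,s)\le\epsilon$ iff $\Gamma\vdash t\simeq^Z_\epsilon s$ for all $Z$.*

*(ii) $d$ is a metric, the symbols of $\Sigma$ are non-expansive, and convertible terms are at distance $0$.*

*(iii) If $x$ is generic, then $d(\lambda x.t,\lambda x.s)\le d(t,s)$.*

*Proof.* (i) Suppose $d(t,s)\le\epsilon$. By (Max), $\Gamma\vdash t\simeq^Z_\delta s$ for all $Z$ and all rational $\delta>\epsilon$, so (Arch) applies. The converse is immediate.

(ii) Use (i), and apply (Refl), (Symm), (Triang), (NExp) and Lemma 6(i) at each $Z$.

(iii) Let $\epsilon\ge d(t,s)$ be rational. For every $Z$, part (i) gives $\Gamma\vdash t\simeq^{Z\cup\{x\}}_\epsilon s$. Hence $\Gamma\vdash\lambda x.t\simeq^Z_\epsilon\lambda x.s$, by (ξ) and (Concretion). ∎

Let $\mathcal T$ consist of all terms, open ones included, modulo conversion, with the metric induced by $d$. The symbols of $\Sigma$ act by term formation, and $\Lambda$ substitutes for each constant the term it stands for.

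We identify terms with their classes, and valuations with substitutions. By induction on $t$, using β for abstractions, we have
$$[\![t]\!]\rho=t^\rho,$$
where any constants of $t$ are substituted along with its free variables.

**Proposition 8.** *$\mathcal T$ is a quantitative λ-algebra, and it is extensional if $\mathcal U$ is.*

*Proof.* Representable maps act by substitution, so they are closed under composition. They are non-expansive, because $[\![t]\!]_{\vec y}(\vec a)=\Lambda(\lambda\vec y.t)\cdot\vec a$. The map $\mathbf{Ev}$ is evidently natural, and it is non-expansive because application is.

Let $h=[\![t]\!]_{\vec y,x}$ and fix $\vec a$. By the definition of substitution under a binder,
$$\mathbf{Lam}(h)(\vec a)=\lambda z.h(\vec a,z)\qquad\text{for all but finitely many variables }z\text{ of the type of }x. \tag{2}$$
Thus $\mathbf{Lam}(h)$ depends only on $h$. It is natural in $w$, since by (2) both $\mathbf{Lam}(h\circ(g\times\mathrm{id}))$ and $\mathbf{Lam}(h)\circ g$ send $\vec a$ to $\lambda z.h(g(\vec a),z)$ for fresh $z$. Moreover, β gives $\mathbf{Ev}\circ\mathbf{Lam}=\mathrm{id}$, and η, when present, gives $\mathbf{Lam}\circ\mathbf{Ev}=\mathrm{id}$.

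Finally, given $h,k,\vec a,\vec b$, choose a generic $z$ for which (2) holds at both $(h,\vec a)$ and $(k,\vec b)$. By Lemma 7(iii) and (1),
$$d\big(\mathbf{Lam}(h)(\vec a),\mathbf{Lam}(k)(\vec b)\big)\le d\big(h(\vec a,z),k(\vec b,z)\big)\le\max\{\Xi(h,k),d(\vec a,\vec b)\}.$$
So $\mathbf{Lam}$ is non-expansive. ∎

**Satisfaction in the Term Model.** By Lemma 7(i), for an equation $\chi$ without local variables,
$$\rho\text{ satisfies }\chi\quad\Longleftrightarrow\quad\Gamma\vdash\chi^\rho\langle Z\rangle\text{ for all }Z. \tag{3}$$
The next lemma reduces every equation to this case.

**Lemma 9.** *A valuation in $\mathcal T$ satisfies $\chi$ iff it satisfies $\overline\chi$.*

*Proof.* Let $\chi$ be $t\simeq^{\{\vec x\}}_\epsilon s$, and put $c=(\lambda\vec x.t)^\rho$ and $c'=(\lambda\vec x.s)^\rho$. Then $\rho$ satisfies $\overline\chi$ iff $d(c,c')\le\epsilon$. By β, it satisfies $\chi$ iff
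$$d(c\,\vec a,c'\vec b)\le\max\{\epsilon,d(\vec a,\vec b)\}\qquad\text{for all }\vec a,\vec b.$$
The first condition implies the second, since application is non-expansive.

Conversely, take $\vec a=\vec b=\vec z$, a list of distinct generic variables not free in $c$ or $c'$. Both $c$ and $c'$ begin with $|\vec z|$ abstractions, so β alone gives $c=\lambda\vec z.c\,\vec z$ and $c'=\lambda\vec z.c'\vec z$. Lemma 7(iii) now gives $d(c,c')\le d(c\,\vec z,c'\vec z)\le\epsilon$. ∎

**Proposition 10.** $\mathcal T\vDash\mathcal U$.

*Proof.* Let $\Delta\vdash\psi$ belong to $\mathcal U$, and let $\rho$ satisfy $\Delta$. By Lemmas 6(ii) and 9, we may assume that $\Delta$ and $\psi$ have no local variables. Fix $Z$. By (3), it suffices to prove $\Gamma\vdash\psi^\rho\langle Z\rangle$.

Using (Subst) with $X=\emptyset$, rename the free variables of $\Delta$ and $\psi$ injectively to variables outside $Z$. Adjust $\rho$ accordingly, and make it the identity on $Z$. This changes neither $\Delta^\rho$ nor $\psi^\rho$.

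Now $\Delta\langle Z\rangle$ derives each member of $\Delta$ by (Concretion), and $\psi\vdash\psi\langle Z\rangle$ by (Abstraction). Hence $\Delta\langle Z\rangle\vdash\psi\langle Z\rangle$, and (Subst) with $X=Z$ gives
$$\Delta^\rho\langle Z\rangle\vdash\psi^\rho\langle Z\rangle.$$
By (3), $\Gamma$ derives every premise of this inference, so (Cut) finishes the proof. ∎

*Proof of Theorem 5.* Suppose that $\Gamma\vDash_{\mathcal A}\phi$ for all the algebras in the statement. By Propositions 8 and 10, $\mathcal T$ is one of them.

Let $\chi\in\Gamma$. Then $\Gamma\vdash\overline\chi$, and no generic variable is free in $\overline\chi$. So $\Gamma\vdash\overline\chi\langle Z\rangle$ for all $Z$, by (Abstraction). By (3) and Lemma 9, the identity valuation therefore satisfies $\Gamma$.

It follows that the identity valuation satisfies $\phi$, and hence $\overline\phi$. Taking $Z=\emptyset$ in (3) gives $\Gamma\vdash\overline\phi$, and Lemma 6(ii) gives $\Gamma\vdash\phi$. ∎

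## 5 Constraints on Substitution

In this section we show that the rules of Definition 1 are valid, and that the two obvious alternatives to our (Subst) both fail.

**Validity of the Rules.**

**Proposition 11.** *Let $\mathcal A$ be a quantitative (extensional) λ-algebra. Let $S$ be a possibly empty set of equations $t\simeq^\emptyset_\epsilon s$, with $t,s$ closed and $d([\![t]\!],[\![s]\!])\le\epsilon$. Then $\mathcal A$ satisfies the (extensional) λ-theory generated by the axioms $S$.*

*Proof.* We need two observations.

First, $[\![t^f]\!]\rho=[\![t]\!]\rho'$, where $\rho'(y)=[\![f(y)]\!]\rho$. This is proved by induction on $t$, the abstraction case being the naturality of $\mathbf{Lam}$. Together with the identities relating $\mathbf{Ev}$ and $\mathbf{Lam}$, it shows that the two sides of (β), and of (η) in the extensional case, have the same interpretation.

Second, $\mathbf{Lam}$ is non-expansive and has a non-expansive left inverse, so it preserves $\Xi$. Iterating it embeds $\mathrm{Met}^{\mathcal A}(A_w;A_j)$ isometrically in $A_{w\to j}$. Thus $\Xi$ is a metric on representable maps.

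Call a *family* an assignment $r$ of a representable map $r_y$ to each variable $y$, all with the same domain $A_w$. Each $\vec a\in A_w$ then gives a valuation $r(\vec a)$. For $X=\{\vec x\}$, consider the representable map
$$t_{r,X}(\vec a,\vec b)=[\![t]\!]\,r(\vec a)[\vec b/\vec x].$$
Say that $r$ satisfies $t\simeq^X_\epsilon s$ if $\Xi(t_{r,X},s_{r,X})\le\epsilon$. Write $\Delta\Vdash\psi$ if every family that satisfies $\Delta$ satisfies $\psi$.

Families with $w$ empty are valuations, so $\Delta\Vdash\psi$ implies $\Delta\vDash_{\mathcal A}\psi$. Every family satisfies $S$. It remains to check that $\Vdash$ is a consequence relation.

- (Assumpt) and (Cut) are immediate. The conversion rules and the rules from (Refl) to (Arch) follow from the two observations. (NExp) follows from (1).
- In (Abstraction) and (Concretion), $t_{r,Y}=t_{r,X}\circ g$ and $s_{r,Y}=s_{r,X}\circ g$ for a non-expansive $g$. In the first case $g$ is a projection. In the second it supplies the values $r_x(\vec a)$ for $x\in X\setminus Y$.
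- In (ξ), list $x$ last. Then $(\lambda x.t)_{r,X}$ is $\mathbf{Lam}(t_{r,X})$ precomposed with the projection that forgets $x$, and likewise for $s$.
- In (Subst), given $r$, define a family by $r'_y=f(y)_{r,X}$. If no variable of $X$ is free in $t$, then $t_{r',X}(\vec a,\vec b,\vec c)=(t^f)_{r,X}(\vec a,\vec b)$. The dummy arguments $\vec c$ do not affect $\Xi$. So, for each equation $\chi$ of the inference, $r$ satisfies $\chi^f$ iff $r'$ satisfies $\chi$. ∎

**Corollary 12.** *In a theory generated by equations between closed terms, every inference is derivable without (Subst).*

*Proof.* By Lemma 6(ii), we may assume that the axioms have no local variables. Build $\mathcal T$ from the relation generated without (Subst). The axioms hold in $\mathcal T$ by (Abstraction), so $\mathcal T$ satisfies the full theory by Proposition 11. Section 4 uses (Subst) only in Proposition 10, so the rest of that section applies unchanged. ∎

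This covers the pure theories, and also the theories of real intervals used as examples in [4].

**Too Much Capture.**

**Example 13.** The rule (Subst) printed in [4] asks only that $f$ be the identity on $X$, and that no $f(y)$ with $y\notin X$ have a free variable which is bound in a term of the inference. Let $x,y,z$ be distinct variables of one type. By (ξ) and renaming of bound variables,
$$x\simeq^{\{x\}}_0y\ \vdash\ \lambda z.z\simeq^{\{x\}}_0\lambda z.y.$$
The printed rule allows the substitution that sends $y$ and $z$ to $x$. This turns the premise into an instance of (Refl), so $\vdash\lambda z.z\simeq^{\{x\}}_0\lambda z.x$. Using (Concretion) and applying both sides to $y$, we get $\vdash y\simeq^\emptyset_0x$. Every equation now follows by (Subst), (Max) and Lemma 6(ii).

Thus, for the rules exactly as printed, the theorem holds for a trivial reason, under either reading of satisfaction.

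**Too Little Capture.** One could instead treat local variables as binders that a substitution must avoid. By Lemma 6(ii), this amounts to allowing (Subst) only for $X=\emptyset$. By Corollary 12, this makes no difference for closed axioms. For open axioms it makes the theorem false.

**Example 14.** Take simple types over a base type $o$, one constant $c:o$, and the axiom $\vdash y\simeq^\emptyset_0z$, for distinct variables $y,z$ of type $o$. In any model $A_o$ has diameter $0$, so $y\simeq^{\{y,z\}}_0z$ is valid. We show that it is not derivable with the weaker rule.

Let $\theta$ range over substitutions by closed terms, which exist since every type is inhabited. Say that $\theta$ satisfies $t\simeq^X_\epsilon s$ if $t$ and $s$ become βη-convertible once $\theta$ is applied to their free variables outside $X$. The resulting notion of consequence obeys all the rules, with (Subst) restricted to $X=\emptyset$, because βη-conversion is a congruence stable under substitution.

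The axiom holds, since every closed term of type $o$ normalizes to $c$. But $y\simeq^{\{y,z\}}_0z$ fails, since $y$ and $z$ are distinct normal forms.

## 6 Conclusions

**Contributions.** Completeness of quantitative λ-theories follows from one metric on the open term model. Generic variables make abstraction non-expansive and witness the distance between functions. The argument needs only a part of the original substitution rule, and that part yields a consistent calculus.

**Related Work.** The theorem, the calculus, and the plan of measuring terms by provable bounds with local variables are due to Dal Lago *et al.* [4]. Theirs is the only other proof we know. Our distance is a supremum of distances like theirs, taken over the finite sets of generic variables. A further difference is that [4] adds $\Gamma$ to the axioms, whereas we keep it as a set of hypotheses. This matters when $\Gamma$ has free variables, since axioms can be instantiated and hypotheses cannot.

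Defining a distance by derivability, and recovering derivations through (Arch), goes back to Mardare *et al.* [6]; see also [1]. The use of a fresh variable to show that open terms form a λ-model is classical [2, 5, 7], and formula (2) is that argument. Reading free variables as indeterminates in order to validate ξ is advocated by Selinger [9]. Both our metric and the families of Proposition 11 are quantitative forms of this idea.

For linear λ-calculi, Dahlqvist and Neves [3] and Neves and Salgado [8] obtain completeness results from syntactic enriched categories. There, distances add under application and the models are categories, so their results do not give Theorem 5.

**Perspectives.** Theorem 5, like the original statement, concerns the models of a whole theory. For closed axioms these are exactly the models of the axioms, by Proposition 11. An open axiom says more than its pointwise reading, because its variables can be made local. For instance, for closed $u$ and $v$, the axiom $uy\simeq^\emptyset_\epsilon vy$ yields $\lambda x.ux\simeq^\emptyset_\epsilon\lambda x.vx$. Axiomatizing the consequences of open axioms read pointwise is a different problem, which we have not addressed.
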